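\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\BN}{\mathscr{BN}}
\newcommand{\al}{\alpha}
\newcommand{\Fn}{\mathcal{F}}
\newcommand{\Fa}{\mathcal{F}_{\alpha}}
\newcommand{\Gn}{\mathcal{G}}
\newcommand{\Ga}{\mathcal{G}_{\alpha}}
\newcommand{\ggmod}{\text{-}\mathrm{ggmod}}
\newcommand{\qdeg}{\operatorname{qdeg}}
\newcommand{\adeg}{\operatorname{adeg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Equivariant annular Khovanov homology via a central element]{Equivariant annular Khovanov homology\\ via a central element}
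\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Akhmechet's theorem that the annular Khovanov TQFT has a $U(1)\times U(1)$-equivariant lift. The annular grading is read off from the diagonal of a triangular operator that commutes with all cobordism maps. No saddle map needs to be computed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Khovanov homology \cite{Kh1} is built from the TQFT $\Fn$ of the Frobenius algebra $\Z[X]/(X^2)$. For links in the thickened annulus $\A\times I$, Asaeda, Przytycki and Sikora \cite{APS} defined a version with an additional grading. Roberts \cite{Ro} showed that this annular grading filters $\Fn$, and that the annular theory comes from the associated graded functor $\Gn$.

Akhmechet \cite{Akh} lifted $\Gn$ to the $U(1)\times U(1)$-equivariant Frobenius pair
\[
R_\al=\Z[\al_0,\al_1],\qquad A_\al=R_\al[X]/((X-\al_0)(X-\al_1))
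\]
studied in \cite{KR}. The purpose of this note is to give a simpler proof of his theorem. Below, $\BN(\A)$ and $\BN_\al(\A)$ are the ordinary and equivariant Bar-Natan categories of the annulus, and $\mathrm{ggmod}$ stands for bigraded modules.

\begin{theorem}[{\cite[Theorem 1.1]{Akh}}]\label{thm:main}
There is an additive, $R_\al$-linear, bidegree-preserving functor $\Ga$, taking values in free modules, for which the square
\[
\begin{tikzcd}
\BN_\al(\A) \ar[r, "\Ga"] \ar[d] & R_\al\ggmod \ar[d]\\
\BN(\A) \ar[r, "\Gn"] & \Z\ggmod
\end{tikzcd}
\]
commutes. The vertical functors are the specializations at $\al_0=\al_1=0$.
\end{theorem}

We know of two earlier approaches. In \cite{Akh}, the modules of the planar TQFT $\Fa$ are given an annular grading, and the work lies in showing that cobordism maps do not lower it. This is done by cutting a cobordism into elementary pieces and computing the maps of the four types of saddle that involve an essential circle, each of which occurs in two parities. Akhmechet and Khovanov \cite{AK} recover the same functor from an evaluation formula for anchored surfaces, by establishing skein relations and computing the state spaces of the universal construction. That method extends to $\mathfrak{sl}_3$ \cite{AK} and $\mathfrak{gl}_N$ \cite{Akh2}.

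We keep the grading and the definition of $\Ga$ from \cite{Akh}, and replace the case analysis by one commutation relation. Let $H$ be the alternating sum, over the essential circles, of multiplication by $2X-\al_0-\al_1$. Dots slide along surfaces, so $H$ commutes with cobordism maps. On the other hand,
\[
H=(\al_1-\al_0)\adeg+(\text{a map that raises }\adeg).
\]
If the lowest term of a cobordism map has annular degree $k$, then that term is killed by $k(\al_1-\al_0)$. Hence $k=0$, and the theorem follows. The argument treats all dotted cobordisms at once. It uses no Morse decomposition, no classification of saddles and no formula for the comultiplication. Nor does it use Roberts's result, which comes out as a special case.

The alternating sum of dots is not new. In the non-equivariant theory it is the raising operator in the $\mathfrak{sl}_2$ action of Grigsby, Licata and Wehrli \cite{GLW}, whose signs we use. It also appears as a central element of the dotted Temperley-Lieb category in work of Hogancamp, Rose and Wedrich \cite{HRW}; see \cite{QRSWW} for the equivariant form of that category. A parity count close to our Lemma \ref{lem:signs} occurs in \cite[Section 2.2]{AK}. What we have not found elsewhere is the observation that the equivariant operator has the annular grading on its diagonal, and so forces the filtration.

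Section \ref{sec:background} fixes notation. The whole proof of Theorem \ref{thm:main} is in Sections \ref{sec:central} and \ref{sec:functor}. Sections \ref{sec:consequences} and \ref{sec:invert} derive some further properties of $\Ga$ by the same method.

\section{Planar and annular TQFTs}\label{sec:background}

\subsection{The planar TQFTs}

Let $I=[0,1]$. The objects of the category $\BN_\al$ are formal direct sums of formally graded collections of disjoint circles in $\R^2$. Its morphisms are matrices of $R_\al$-linear combinations of dotted cobordisms in $\R^2\times I$, up to isotopy rel boundary. Dots move freely on each component, and one imposes the sphere, dotted sphere, two dots and neck-cutting relations of the Frobenius algebra $A_\al$ with trace $1\mapsto 0$, $X\mapsto 1$. We will not need the explicit relations.

The Frobenius algebra defines an additive $R_\al$-linear functor $\Fa$ on $\BN_\al$; see \cite{BN,Kh2,KR}. We use only the following standard properties.
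\begin{itemize}
\item For a collection of circles $\Cs$, the module $\Fa(\Cs)$ is a tensor product of copies of $A_\al$, one for each circle. A dot on the product cobordism acts by $X$ on the corresponding factor.
\item Put $\qdeg(1)=-1$ and $\qdeg(X)=1$, and let $\al_0,\al_1$ have degree $2$. If a cobordism $S$ carries $d(S)$ dots, then $\Fa(S)$ has quantum degree $-\chi(S)+2d(S)$.
\item At $\al_0=\al_1=0$, the category $\BN_\al$ and the functor $\Fa$ become Bar-Natan's dotted category $\BN$ and Khovanov's TQFT $\Fn$.
\end{itemize}

\subsection{The annular grading}\label{sec:grading}

Let $\A=\{x\in\R^2 : 1\le |x|\le 2\}$. The categories $\BN_\al(\A)$ and $\BN(\A)$ are defined in the same way, with circles in $\A$, cobordisms in $\A\times I$, and formal bigradings. A cobordism $S$ has bidegree $(-\chi(S)+2d(S),0)$. The inclusion $\A\subset\R^2$ lets us apply $\Fa$ and $\Fn$ to these categories.

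A circle in $\A$ is \emph{trivial} if it is contractible and \emph{essential} otherwise. Number the essential circles of a collection $\Cs$ as $1,2,\ldots$, starting from the innermost. For $C\in\Cs$ set
\[
s(C)=\begin{cases} (-1)^{i-1} & \text{if $C$ is the $i$-th essential circle,}\\ 0&\text{if $C$ is trivial.}\end{cases}
\]
Following \cite{Akh}, give the factor $A_\al$ of $C$ the following basis and annular degrees:
\[
\begin{array}{c|c|c}
s(C) & \text{basis} & \adeg\\ \hline
0 & 1,\ X & 0,\ 0\\
1 & v_0=1,\ v_1=X-\al_0 & -1,\ 1\\
-1 & v_0'=1,\ v_1'=X-\al_1 & -1,\ 1
\end{array}
\]
The ring $R_\al$ has annular degree $0$. All these vectors are homogeneous for $\qdeg$, so their tensor products form a basis of $\Fa(\Cs)$ that is homogeneous for the bigrading $(\qdeg,\adeg)$. Every $R_\al$-linear map $T\colon\Fa(\Cs)\to\Fa(\Cs')$ is a finite sum $\sum_k T_k$, where $T_k$ shifts $\adeg$ by $k$.

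At $\al_0=\al_1=0$ each of the three bases becomes $\{1,X\}$, and we obtain the usual annular grading on $\Fn(\Cs)$. The annular TQFT is defined by $\Gn(\Cs)=\Fn(\Cs)$, with this bigrading, and $\Gn(S)=\Fn(S)_0$.

\section{The equivariant annular theory}

\subsection{A central element}\label{sec:central}

Throughout, $S\subset\A\times I$ is a dotted cobordism from $\Cs$ to $\Cs'$.

\begin{lemma}\label{lem:signs}
For each component $\Sigma$ of $S$, the sum of $s(C)$ over the bottom circles of $\Sigma$ equals the sum over its top circles.
\end{lemma}

\begin{proof}
Since $\R^2\times I$ is simply connected, the complement of $S$ in it has a checkerboard coloring. Let the axis $\{0\}\times I$ be black. Orient $S$ as the boundary of the black region, and orient $\Cs$ and $\Cs'$ as the boundaries of the black parts of their planes. A point just inside the $i$-th essential circle is separated from the origin by exactly $i-1$ circles, so it is black precisely when $i$ is odd. Thus every circle $C$ has winding number $s(C)$ about the origin. Now $\Sigma$ is an oriented cobordism that misses the axis, so its two ends have the same total winding number.
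\end{proof}

Put $\delta=\al_1-\al_0$ and $U=2X-\al_0-\al_1$. Write $U_C$ for multiplication by $U$ on the factor of a circle $C$, and define an endomorphism of $\Fa(\Cs)$ by
\[
H=\sum_{C\in\Cs}s(C)\,U_C .
\]
Let $h$ be the endomorphism that multiplies a vector of annular degree $j$ by $j$. We use the same letters for every collection of circles.

\begin{lemma}\label{lem:H}\leavevmode
\begin{enumerate}
\item $H\,\Fa(S)=\Fa(S)\,H$.
\item $H=\delta h+N$, where $N$ raises $\adeg$ by $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Dots move freely. So the map $\Fa(S)U_C$ for a bottom circle $C$, or $U_C\Fa(S)$ for a top circle $C$, depends only on the component $\Sigma$ of $S$ that contains $C$. By Lemma \ref{lem:signs}, each $\Sigma$ contributes this map with the same coefficient to both sides.

(2) The defining relation of $A_\al$ gives $Xv_1=\al_1v_1$ and $Xv_1'=\al_0v_1'$. Therefore
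\begin{equation}\label{eq:U}
\begin{aligned}
Uv_0&=-\delta v_0+2v_1, &\qquad Uv_1&=\delta v_1,\\
-Uv_0'&=-\delta v_0'-2v_1', & -Uv_1'&=\delta v_1'.
\end{aligned}
\end{equation}
So on each factor, $s(C)U$ is $\delta$ times the annular degree plus a map of annular degree $2$. Sum over the circles.
\end{proof}

\subsection{The functor $\mathcal{G}_\alpha$}\label{sec:functor}

\begin{corollary}\label{cor:lowest}
Let $T\colon\Fa(\Cs)\to\Fa(\Cs')$ be a nonzero $R_\al$-linear map with $HT=TH$. Then the lowest nonzero component of $T$ is $T_0$. In particular, $\Fa(S)_k=0$ for $k<0$.
\end{corollary}

\begin{proof}
Let $T_k$ be the lowest nonzero component. Since $N$ raises $\adeg$, the degree $k$ part of $HT-TH$ is
\[
\delta\,(hT_k-T_kh)=k\delta\, T_k .
\]
This vanishes, and $\Fa(\Cs')$ is free over the domain $\Z[\al_0,\al_1]$. Hence $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
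Let $\Ga(\Cs)$ be the free bigraded module $\Fa(\Cs)$ of Section \ref{sec:grading}, and let $\Ga(S)=\Fa(S)_0$. Extend to linear combinations, direct sums and grading shifts entry by entry. Since $T\mapsto T_0$ is $R_\al$-linear, $\Ga$ respects every relation that $\Fa$ respects, and so is well defined on $\BN_\al(\A)$. The map $\Ga(S)$ has bidegree $(-\chi(S)+2d(S),0)$, and identities go to identities. By Corollary \ref{cor:lowest}, cobordism maps have no components of negative degree, so
\[
\Ga(S_2S_1)=\big(\Fa(S_2)\Fa(S_1)\big)_0=\Fa(S_2)_0\,\Fa(S_1)_0=\Ga(S_2)\,\Ga(S_1).
\]
Thus $\Ga$ is a functor. Setting $\al_0=\al_1=0$ takes the homogeneous basis of $\Fa(\Cs)$ to that of $\Fn(\Cs)$, preserving bidegrees, and takes $\Fa(S)$ to $\Fn(S)$. It therefore takes $\Fa(S)_0$ to $\Fn(S)_0=\Gn(S)$, and the square commutes.
\end{proof}

This is the same functor as in \cite[Section 4.2]{Akh}, because both are the degree zero part of $\Fa$ in the same bases. For example, a dot on an essential circle acts by $\operatorname{diag}(\al_0,\al_1)$ if $s(C)=1$, and by $\operatorname{diag}(\al_1,\al_0)$ if $s(C)=-1$.

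\begin{remark}
Specializing Corollary \ref{cor:lowest} shows that $\Fn(S)$ never lowers $\adeg$, which is the result of Roberts quoted in the introduction. The proof cannot be run directly at $\al_0=\al_1=0$, where $\delta$ vanishes.
\end{remark}

\subsection{Two consequences}\label{sec:consequences}

The first consequence is that passing from $\Fa$ to $\Ga$ kills no morphisms. The non-equivariant analogue is false, since $\Gn$ kills a dot on an essential circle and $\Fn$ does not.

\begin{corollary}
A morphism $f\colon\Cs\to\Cs'$ in $\BN_\al(\A)$ satisfies $\Ga(f)=0$ if and only if $\Fa(f)=0$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:H}(1) and linearity, $\Fa(f)$ commutes with $H$. Apply Corollary \ref{cor:lowest}.
\end{proof}

The second is the finer splitting for elementary cobordisms, which is the lemma proved by cases in \cite[Section 4.2]{Akh}.

\begin{corollary}
If $S$ is the union of a product cobordism with one cup, cap or saddle, without dots, then $\Fa(S)=\Fa(S)_0+\Fa(S)_2$.
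\end{corollary}

\begin{proof}
By Lemma \ref{lem:signs}, each product component has the same value of $s$ at both ends, so it preserves $\adeg$. The remaining component has at most three boundary circles, and by the same lemma the number of essential ones is $0$ or $2$. Hence $\Fa(S)_k=0$ unless $k\in\{-2,0,2\}$. Corollary \ref{cor:lowest} excludes $k=-2$.
\end{proof}

\subsection{Inverting the discriminant}\label{sec:invert}

Inverting the discriminant $\delta^2$ turns $\Fa$ into a form of Lee's theory \cite{Le,KR}. It is shown in \cite[Section 4.3]{Akh}, by comparing saddle maps, that the planar and annular chain complexes then become isomorphic. From our point of view the isomorphism is the change of basis that diagonalizes $H$.

\begin{proposition}
After extending scalars to $R_\al[\delta^{-1}]$, there is a $\qdeg$-preserving natural isomorphism $\psi\colon\Ga\to\Fa$ of functors on $\BN_\al(\A)$.
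\end{proposition}

\begin{proof}
Define $\psi$ factor by factor. It is the identity on trivial circles, and on essential circles it fixes $v_1$ and $v_1'$ and sends
\[
v_0\mapsto v_0-\delta^{-1}v_1,\qquad v_0'\mapsto v_0'+\delta^{-1}v_1'.
\]
It preserves $\qdeg$, and both $\psi$ and $\psi^{-1}$ equal the identity plus terms that raise $\adeg$. By \eqref{eq:U} we have $H\psi=\delta\,\psi h$. Lemma \ref{lem:H}(1) then shows that $\psi^{-1}\Fa(S)\psi$ commutes with $h$, so this map equals its own degree zero part. By Corollary \ref{cor:lowest}, that part is $\Fa(S)_0=\Ga(S)$.
\end{proof}

\end{document}
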